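# Doubly homogeneous lines over the complex numbers, the quaternions and the octonions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iverson and Mixon, together with Dempwolff and Kantor, classified the sets of complex lines whose unitary symmetry group is doubly transitive. We classify the finite sets of *quaternionic* lines whose symmetry group is transitive on *unordered* pairs. This includes complex lines with unitary and antiunitary symmetries. In particular, a 2-homogeneous complex equiangular tight frame is doubly transitive, a Paley frame, or the Naimark complement of a Paley frame. We also determine the sizes of 2-homogeneous subsets of the octonionic projective plane. The largest is unique and is a tight 2-design of 27 points, which we construct without a computer.

## 1. Introduction

A permutation group is *2-homogeneous* if it is transitive on unordered pairs.

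### Previous results

Taylor [T] classified doubly transitive real lines, and Zhu [Z] treated $d^2$ lines in $\mathbb C^d$. Iverson and Mixon [IM] classified complex lines whose unitary symmetry group is doubly transitive and almost simple. Dempwolff and Kantor [DK] settled the affine case. The combined list is [IM, Theorem 1.3]. King [Ki] classified the $k$-homogeneous complex equiangular tight frames (ETFs) for $k\ge3$. She also showed that the Paley ETFs with more than three vectors are 2-homogeneous but not doubly transitive.

To my knowledge, no classification was known for $k=2$, or over the quaternions even for doubly transitive groups. Examples were known. Six equiangular lines in $\mathbb H^2$ have symmetry group $A_6$ [E, W]. Conference matrices built from multiplicative characters give equi-isoclinic planes [FIJM, FI], and the same matrices underlie type II and part of type III below. Cohn, Kumar and Minton [CKM] gave computer-assisted existence proofs for many tight simplices in quaternionic and octonionic projective spaces, including one with 27 points in $\mathbb{OP}^2$.

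### Signature matrices

We regard $\mathbb H^d$ as a right vector space with unitary group $\mathrm{Sp}(d)$. The *symmetry group* of a finite set of lines consists of the permutations induced by $\mathrm{Sp}(d)$. For complex lines it includes the antiunitary symmetries, since $v\mapsto U\bar v$ acts on lines as the matrix $Uj$ does.

Lines with a 2-homogeneous symmetry group are equiangular. Unless they are orthogonal, unit representatives have Gram matrix $I+\mu S$ with $0<\mu<1$. Here $S$ is a *signature matrix*: it is Hermitian, with zero diagonal and all other entries in $\mathrm{Sp}(1)$.

All monomial matrices below have their nonzero entries in $\mathrm{Sp}(1)$. We use the following terms.

- $S$ is *equivalent* to $M^*SM$ for every monomial $M$.
- $\operatorname{Aut}S$ is the group of permutations induced by monomial matrices commuting with $S$.
- For complex $S$, the subgroup $\operatorname{Aut}_{\mathbb C}S$ consists of those induced by complex monomial matrices.
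- $S$ is *properly quaternionic* if it is not equivalent to a complex matrix.

A Gram matrix determines its vectors up to isometry. So the lines are determined by $\mu$ and the class of $S$, and their symmetry group is $\operatorname{Aut}S$. Suppose $S$ has order $n$ and least eigenvalue $-\theta$, of multiplicity $k$. The lines are linearly dependent exactly when $\mu=1/\theta$. They then span a space of dimension $d=n-k$, and they form a tight frame exactly when $S$ has two eigenvalues. It therefore suffices to classify signature matrices.

### Two constructions

**Twisted characters.** By the Hull–Dobell theorem [Kn, §3.2.1.2], the map $x\mapsto rx+t$ is a single cycle on $\mathbb Z/h$ if and only if $\gcd(t,h)=1$ and

$$r\equiv1 \text{ modulo every prime divisor of } h,\quad\text{and } r\equiv 1 \pmod 4 \text{ if } 4\mid h. \tag{1}$$

Let $q$ be a power of an odd prime $p$. Choose:

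- a divisor $h$ of $q-1$ with $(q-1)/h$ odd;
- a power $r\ge1$ of $p$ satisfying (1);
- a generator $\omega$ of $\mathbb F_q^\times$ and a primitive $h$-th root of unity $\zeta\in\mathbb C$.

The map $\tau(v)=\omega v^r$ cyclically permutes the $h$ cosets of the $h$-th powers in $\mathbb F_q^\times$. Put $\psi(v)=\zeta^k$ when $v$ lies in the coset of $\tau^k(1)$. We call $\psi$ a *twisted odd character*. For $r=1$ these are the multiplicative characters with $\psi(-1)=-1$. The choice $(q,h,r)=(25,8,5)$ gives one that is not multiplicative.

We write $\eta$ for the quadratic character, and we extend all these functions by $0\mapsto0$.

**Five induced representations.** In the table, $A$ is a subgroup of index $n$ in $\hat G$, and the action on its cosets is doubly transitive. The groups $E$ and $D$ are the pointwise and setwise stabilizers of a pair. We write $Q_m$ for the dicyclic group of order $m$, and $2T,2O,2I$ for the binary polyhedral groups.

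| $n$ | $\hat G$ | $A$ | $E$ | $D$ | $(m_1,m_2,\dots)$ |
|---|---|---|---|---|---|
| 4 | $\mathrm{SL}(2,3)$ | $C_6$ | $C_2$ | $C_4$ | $(1,1,2)$ |
| 5 | $\mathrm{SL}(2,5)$ | $2T$ | $C_6$ | $Q_{12}$ | $(1,1,3)$ |
| 6 | $\mathrm{SL}(2,5)$ | $Q_{20}$ | $C_4$ | $Q_8$ | $(1,2,3)$ |
| 7 | $\mathrm{SL}(2,7)$ | $2O$ | $Q_8$ | $Q_{16}$ | $(3,4)$ |
| 11 | $\mathrm{SL}(2,11)$ | $2I$ | $Q_{12}$ | $Q_{24}$ | $(5,6)$ |

An embedding $\alpha:A\to\mathrm{Sp}(1)$ induces a monomial representation of $\hat G$ on $\mathbb H^n$. We show in Section 3 that it is an orthogonal sum of irreducible subspaces of quaternionic dimensions $m_l$. Let $P_l$ be the projections onto them.

### New results

**Theorem 1.** *Let $S$ be a quaternionic signature matrix of order $n\ge3$. Then $\operatorname{Aut}S$ is 2-homogeneous if and only if $S$ is equivalent to one of the following.*

**I.** *A complex matrix with $\operatorname{Aut}_{\mathbb C}S$ doubly transitive. Up to sign, these are $J-I$ and the signature matrices of the lines in [IM, Theorem 1.3].*

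**II.** *Here $n=q+1$ for an odd prime power $q$, and*
$$S_{xy}=j\,\chi(\det(t_x,t_y)).$$
*The vectors $t_x\in\mathbb F_q^2$ represent the points of the projective line, and $\chi$ is a multiplicative character with $\chi(-1)=-1$. The eigenvalues are $\pm\sqrt q$, each of multiplicity $(q+1)/2$.*

**III.** *Here $n=q$ is an odd prime power and, for distinct $x,y\in\mathbb F_q$,*
$$S_{xy}=a+b\,\eta(y-x)\,i+c\,\psi(y-x)\,j .$$
*The function $\psi$ is a twisted odd character, $a,b,c$ are real with $a^2+b^2+c^2=1$, and $b=0$ unless $q\equiv3\pmod 4$. The eigenvalues are $(q-1)a$ once and $-a\pm\sqrt{q(1-a^2)}$, each $(q-1)/2$ times.*

**IV.** *Here $n\in\{4,5,6,7,11\}$ and $S=\sum\lambda_lP_l$, where the real numbers $\lambda_l$ satisfy*
$$\sum m_l\lambda_l=0,\qquad \sum m_l\lambda_l^2=n(n-1).$$

*If $\operatorname{Aut}S$ is almost simple and doubly transitive, then $S$ has type I, type II, or type IV with $n\ge5$.*

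Over $\mathbb C$, dependent lines that are doubly transitive under the unitary group always form a tight frame [IM, Proposition 1.1]. Over $\mathbb H$ they need not, and they can vary continuously. This happens in type III with $b=0$, and in type IV with $n\le6$.

Type IV also gives exactly two sets of 7 lines in $\mathbb H^3$ and two sets of 11 lines in $\mathbb H^5$. Proposition 8 determines the equivalences among these and within type II. The four types overlap, and we do not list all coincidences of parameters in type III.

**Corollary 2.**

(a) *Suppose the unitary and antiunitary symmetries of $n\ge3$ dependent complex lines act 2-homogeneously. Then either the unitary symmetries are doubly transitive, or the lines have type III with $c=0$ and $q\equiv3\pmod4$. In particular, a 2-homogeneous complex ETF is doubly transitive, a Paley ETF, or the Naimark complement of a Paley ETF.*

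(b) *A 2-homogeneous set of $n$ lines in $\mathbb H^d$ that is not congruent to a set of complex lines has $n\le2d+1$, unless $(d,n)=(2,6)$. Hence for $d\ge3$ every 2-homogeneous set has $n\le d^2$, and none attains the absolute bound $2d^2-d$.*

In $\mathbb{OP}^2$ we take symmetries in the isometry group $F_4$. An equidistant set is a *tight simplex* if its idempotents sum to a scalar. A tight simplex with 27 points is a tight 2-design [CKM, §2].

**Theorem 3.** *The plane $\mathbb{OP}^2$ contains a 2-homogeneous set of $n\ge3$ points if and only if $n\le10$ or $n\in\{13,18,25,27\}$. Every such set with $n>10$ is a tight simplex. The set with $n=27$ is unique up to isometry, and its symmetry group is $3^3{:}13$.*

Like [IM] and [DK], we use the classification of doubly transitive groups. Standard facts on stabilizers, Schur multipliers and characters are in [At].

## 2. Monomial symmetries

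Let $\mathcal M(S)$ be the group of monomial matrices commuting with $S$, and let $\pi:\mathcal M(S)\to\operatorname{Aut}S$ be the natural map. Write $e_x$ for the standard basis vectors and put $B(u,v)=u^*Sv$.

**Lemma 4.** (a) *If $S$ is properly quaternionic, then $\ker\pi=\{\pm I\}$.*

(b) *If $S$ is complex, then every element of $\operatorname{Aut}S$ has a lift with all entries in $\mathbb C$ or all entries in $\mathbb Cj$. Hence $[\operatorname{Aut}S:\operatorname{Aut}_{\mathbb C}S]\le2$.*

*Proof.* Conjugate by a diagonal matrix, complex in case (b), so that the first row of $S$ is $(0,1,\dots,1)$. Then $\ker\pi$ consists of the matrices $zI$ with $z\in\mathrm{Sp}(1)$ commuting with all entries of $S$.

Every proper subalgebra of $\mathbb H$ is conjugate into $\mathbb C$. So in case (a) the entries generate $\mathbb H$, and $z=\pm1$.

If $S$ is complex but not real, then $\ker\pi=\mathrm U(1)I$. Each $M\in\mathcal M(S)$ therefore conjugates $iI$ to $\pm iI$, which gives (b).

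If $S$ is real, then $M(zI)M^{-1}$ is scalar for every $z\in\mathrm{Sp}(1)$. So the nonzero entries of $M$ agree up to sign, and $\pi(M)$ has a real lift. ∎

The next lemma is a quaternionic version of the "Higman pair detector" of [IM].

Let $\hat G\ni-I$ be a finite group of monomial matrices that is doubly transitive on the indices. Fix $x\ne y$. Let $A$ be the stabilizer of $x$, let $E$ be the stabilizer of both points, and let $w\in\hat G$ interchange them. Define $\alpha:A\to\mathrm{Sp}(1)$ by $ge_x=e_x\alpha(g)$.

Rescale the basis so that it lies in the orbit $\hat Ge_x$ and $e_y=we_x$. The representation is then the one induced from $\alpha$, and its nonzero matrix entries lie in $\alpha(A)$.

**Lemma 5.** *The map $S\mapsto s=S_{xy}$ is a real-linear bijection from the $\hat G$-invariant Hermitian matrices with zero diagonal to the solutions $s\in\mathbb H$ of*
$$\alpha(g)\,s=s\,\alpha(w^{-1}gw)\quad(g\in E),\qquad s=\bar s\,\alpha(w^2). \tag{2}$$
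*All off-diagonal entries of $S$ lie in $\alpha(A)\,s\,\alpha(A)$.*

*Proof.* Invariance requires $B(ge_x,ge_y)=s$ for all $g\in\hat G$. This prescribes every off-diagonal entry and gives the last assertion.

For $g\in E$ we have $ge_y=e_y\alpha(w^{-1}gw)$. So the prescription is consistent exactly when the first condition holds.

Since $we_y=e_x\alpha(w^2)$, we have $s=B(e_y,e_x)\alpha(w^2)$. So the matrix is Hermitian exactly when the second condition holds. ∎

Now let $S$ be properly quaternionic, let $G\le\operatorname{Aut}S$ be doubly transitive, and put $\hat G=\pi^{-1}(G)$. Define
$$R=\alpha(A)/\{\pm1\}\le \mathrm{SO}(3),\qquad N_x=\ker(G_x\to R).$$
The group $R$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.

**Lemma 6.** (a) *$N_x\cap G_y\le N_y$ for all $x,y$.*

(b) *$R\neq1$.*

(c) *If $R$ is cyclic, then $|N_x|$ is odd and $\hat G$ does not split over $\{\pm I\}$.*

*Proof.* (a) If $ge_x=e_x$ and $ge_y=e_yz$ with $x\ne y$, then $S_{xy}=S_{xy}z$, so $z=1$.

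(b) If $R=1$, then all off-diagonal entries are $\pm s$. They commute, so $S$ is not properly quaternionic.

(c) Suppose $|N_x|$ is even. An involution in $N_x$ has a lift fixing $e_x$, and that lift squares to $I$. If $\hat G$ splits, any involution of $G$ has a lift squaring to $I$.

In either case take this lift as $w$, and take for $x,y$ two points that it interchanges. By (2), $s=\pm1$. So all off-diagonal entries lie in the cyclic group $\alpha(A)$. They commute, a contradiction. ∎

## 3. The listed matrices

We prove the "if" part of Theorem 1 and compute the spectra.

**Type II.** The matrix $C=(\chi(\det(t_x,t_y)))$ is skew-symmetric, so $S=jC$ is Hermitian. Fix $x\ne y$ and let $z$ run over the other points. The ratio $\det(t_z,t_y)/\det(t_z,t_x)$ then runs once over $\mathbb F_q^\times$. Hence $S^2=-\bar CC=C^*C=qI$. The two multiplicities agree because the trace is zero.

For $g\in\mathrm{SL}(2,q)$ write $gt_x=a_xt_{gx}$. Since $\bar zj=jz$ for $z\in\mathbb C$, the monomial map $e_x\mapsto e_{gx}\chi(a_x)$ preserves $B$. So $\mathrm{PSL}(2,q)\le\operatorname{Aut}S$.

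**Type III.** On the cosets of the $h$-th powers, multiplication by $-1$ is an involution commuting with the $h$-cycle $\tau$. It therefore acts as $\tau^{h/2}$. Hence $\psi(-v)=-\psi(v)$, and $S$ is Hermitian.

Let $\Gamma$ be generated by $\tau$ and multiplication by $\omega^h$. It acts additively on $\mathbb F_q$ and transitively on $\mathbb F_q^\times$. Moreover $\psi(\gamma v)=\lambda(\gamma)\psi(v)$ for a linear character $\lambda$ of $\Gamma$.

Conjugation by a complex square root of $\lambda(\gamma)$ fixes $i$ and sends $\psi j$ to $\lambda(\gamma)\psi j$. So $\gamma\in\operatorname{Aut}S$ whenever $b=0$ or $\gamma$ preserves the set of squares. Translations also lie in $\operatorname{Aut}S$. Thus $\operatorname{Aut}S$ is doubly transitive if $b=0$. If $q\equiv3\pmod4$, it is 2-homogeneous, because one of $\pm v$ is a square for each $v$.

The modulus of the additive Fourier transform of $\psi$ is $\Gamma$-invariant and vanishes at the trivial character. The group $\Gamma$ has equally many orbits on $\mathbb F_q$ and on its dual, so it is transitive on the nontrivial additive characters. By Parseval's identity the modulus is $\sqrt q$ at each of them.

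Hence $\Psi=(\psi(y-x))$ satisfies $\Psi\Psi^*=qI-J$ and $\Psi J=0$. For $q\equiv3\pmod 4$ the same holds for $Q=(\eta(y-x))$, which commutes with $\Psi$. Write $S=a(J-I)+K$ with $K=biQ+c\Psi j$. The two terms of $K$ anticommute, so
$$K^2=(1-a^2)(qI-J),\qquad KJ=0.$$
As $K$ has trace zero, the spectrum follows.

**Type IV.** We first solve (2).

For $n=4,5,6$, the element $w$ inverts $E$ and $w^2=-1$. If $n=4$, the solutions are all pure quaternions. If $n=5$ or $6$, we may take $\alpha(E)\subset\mathbb C$, and the solutions form $\mathbb Cj$.

For $n=7,11$, the group $\alpha(E)$ spans $\mathbb H$, so the solution space has dimension at most one. All embeddings of $E$ in $\mathrm{Sp}(1)$ are conjugate, and $D$ embeds in $\mathrm{Sp}(1)$. Hence $\alpha|_E$ extends to a homomorphism $\beta:D\to\mathrm{Sp}(1)$, and $s=\beta(w)$ is a solution.

Including the identity, the invariant Hermitian matrices therefore form a space of dimension $4,3,3,2,2$ in the five cases. Each has constant diagonal, and its off-diagonal entries have constant modulus. So it is a signature matrix exactly when its eigenvalues sum to $0$ and their squares sum to $n(n-1)$.

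It remains to find the $m_l$. As a complex representation, $\mathbb H^n$ has character $\operatorname{Ind}_A^{\hat G}(2\operatorname{Re}\alpha)$. Only characters that are nontrivial on the centre occur.

- **$n=4$.** The relevant characters have degree 2. One is of quaternionic type, and the other two are complex conjugates. By Frobenius reciprocity the multiplicities are $2,1,1$. This gives dimensions $(1,1,2)$. Taking $\alpha(A)\subset\mathbb C$, the scalars $\mathrm U(1)I$ commute with $\hat G$ and act as $\mathrm{SO}(2)$ on the multiplicity space of the repeated summand. So all choices of orthogonal decomposition give equivalent matrices.

- **$n=5,6$.** The relevant characters have degrees $2,2,4,6$, and all are of quaternionic type. Their multiplicities $k_l$ thus satisfy $\sum k_l(k_l+1)/2=3$. The embedding $\alpha$ extends to $\mathrm{SL}(2,5)\cong2I$, so a one-dimensional summand occurs. There are therefore three nonisomorphic summands, of dimensions $(1,1,3)$ or $(1,2,3)$.

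- **$n=7,11$.** There are exactly two summands, and each has a real-valued character of degree $2m_l$. The relevant irreducible characters have degree $n\pm1$, apart from a complex conjugate pair of degree $(n+1)/2$. So $m_l\ge(n-1)/2$, and the dimensions are $(n\pm1)/2$.

Thus type IV consists, up to equivalence, of exactly the signature matrices invariant under these representations.

## 4. The almost simple case

We now prove the "only if" part. A 2-homogeneous group that is not doubly transitive is affine, of degree congruent to 3 modulo 4 [K1]. A doubly transitive group is affine or almost simple.

Suppose $\operatorname{Aut}S$ is almost simple. By the list in [K2], reproduced in [IM, Proposition 6.1], it contains a doubly transitive group $G$ from the six cases below. We take $G$ to be the socle, with two exceptions:

- for socle $\mathrm{PSL}(2,8)$ in degree 28, we take ${}^2G_2(3)$;
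- for socle $A_6$ in degree 6, we take $\mathrm{PSL}(2,5)$.

In every case $G$ has no subgroup of index 2. If $S$ is complex, it therefore has type I by Lemma 4(b). So assume $S$ is properly quaternionic, and use the notation of Lemma 6.

If $N_x=1$, then $\alpha$ is injective, so $A$ has only one involution. If in addition $|G_x|$ is even, then $\hat G$ does not split. We use this in Cases 4–6.

**Case 1.** *$G$ is $A_n$ with $n\ge7$, $A_7$ in degree 15, a Mathieu group, $\mathrm{HS}$, $\mathrm{Co}_3$, or $\mathrm{Sp}(2m,2)$ with $m\ge3$.*

Here $G_x$ has a nonabelian simple subgroup of index at most 2 that is not $A_5$. It is one of
$$A_{n-1},\ \mathrm{PSL}(3,2),\ A_6,\ \mathrm{PSL}(2,11),\ M_{11},\ \mathrm{PSL}(3,4),\ M_{22},\ M_{23},\ \mathrm{PSU}(3,5),\ \mathrm{McL},\ \Omega^\pm(2m,2).$$
This subgroup lies in $N_x$. So $|R|\le2$ and $|N_x|$ is even, contrary to Lemma 6(c).

**Case 2.** *$G=\mathrm{PSU}(3,q)$ with $q>2$, or $G=\mathrm{Sz}(q)$ with $q\ge8$.*

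Here $G_x=U{:}T$, with $U$ a $p$-group and $T$ cyclic. The group $T$ acts irreducibly on the Frattini quotient of $U$, which has order $q^2$ or $q$ respectively. A nontrivial $p$-subgroup of $\mathrm{SO}(3)$ has Frattini quotient of order $p$ or 4. Hence $U\le N_x$, and $R$ is cyclic.

For $\mathrm{Sz}(q)$, the order of $U$ is even. For $\mathrm{PSU}(3,q)$, the Schur multiplier has odd order, so $\hat G$ splits. Both contradict Lemma 6(c).

**Case 3.** *$G={}^2G_2(q)$.*

The extension $\hat G$ splits. For $q>3$ the multiplier is trivial. For $q=3$ the subgroup $\mathrm{PSL}(2,8)$ has odd index and trivial multiplier.

So $G_x\to R$ lifts to a homomorphism $G_x\to\mathrm{Sp}(1)$. Its image is cyclic, because $|G_x|=q^3(q-1)$ is not divisible by 4. This contradicts Lemma 6(c).

**Case 4.** *$G=\mathrm{PSL}(m,q)$ with $m\ge3$.*

Let $U$ be the group of transvections with centre $x$. It is elementary abelian of order $q^{m-1}$, and its nonidentity elements are conjugate in $G_x$. So $U\le N_x$ or $U\cap N_x=1$.

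Suppose $U\le N_x$, and hence likewise at every point. By Lemma 6(a), $N_x$ contains every transvection fixing $x$. So it contains the image of the stabilizer in $\mathrm{SL}(m,q)$ of a vector spanning $x$.

Let $x,y$ be the first two coordinate points. Then $\operatorname{diag}(a,1,a^{-1},1,\dots,1)$ lies in $N_y\cap G_x\le N_x$. Thus $N_x=G_x$, contrary to Lemma 6(b).

So $U$ embeds in $\mathrm{SO}(3)$, which forces $(m,q)=(3,2)$. Then $G_x=S_4$ and $N_x=1$. Hence $\hat G=\mathrm{SL}(2,7)$, and $S$ has type IV.

**Case 5.** *$G=\mathrm{PSL}(2,11)$ in degree 11.*

Here $G_x=A_5$, so $N_x=1$ by Lemma 6(b). Hence $\hat G=\mathrm{SL}(2,11)$, and $S$ has type IV.

**Case 6.** *$G=\mathrm{PSL}(2,q)$ in degree $q+1$, with $q\ge4$.*

The unipotent subgroup $U$ is the unique minimal normal subgroup of $G_x$. So $N_x=1$ or $U\le N_x$.

If $N_x=1$, then $G_x$ embeds in $\mathrm{SO}(3)$. This forces $q=4$ with $G_x=A_4$, or $q=5$ with $G_x$ dihedral of order 10. Then $\hat G=\mathrm{SL}(2,5)$, and $S$ has type IV.

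If $U\le N_x$, then $R$ is cyclic. By Lemma 6(c), $q$ is odd and $\hat G=\mathrm{SL}(2,q)$. After a conjugation,
$$\alpha\begin{pmatrix}a&*\\0&a^{-1}\end{pmatrix}=\chi(a)$$
for a complex character $\chi$ with $\chi(-1)=-1$. Since $R\ne1$, the character $\chi$ is not real.

The element $w$ inverts the diagonal group $E$, so (2) gives $s\in\mathbb Cj$. Conjugation by a scalar $z\in\mathrm U(1)$ fixes the matrices of $\hat G$ and replaces $s$ by $z^2s$. So $\chi$ determines $S$ up to equivalence. The type II matrix for $\chi$ has the same $\alpha$, so $S$ has type II.

## 5. The affine case

Let $V$ be a finite vector space over $\mathbb F_p$ with $p$ odd, and put $q=|V|$. Let $\Gamma\le\mathrm{GL}(V)$ be transitive on $V\setminus\{0\}$. By the Huppert–Hering classification [L, Appendix 1], one of the following holds.

- **(H1)** $\Gamma\le\Gamma\mathrm L(1,q)$.
- **(H2)** $\Gamma\ge\mathrm{SL}(k,q_0)$, where $k\ge3$ and $q_0^k=q$.
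- **(H3)** $\Gamma$ has a subgroup $Q_8$ containing $-1$.

Case (H3) covers the groups containing $\mathrm{Sp}(2k,q_0)$ with $k\ge1$. It also covers the exceptional groups. These have a normal subgroup $Q_8$, $2^{1+4}$, $\mathrm{SL}(2,5)$ or $\mathrm{SL}(2,13)$ whose central involution is $-1$.

**Lemma 7.** *Suppose $-1\in\Gamma$. Let $u$ map $V\setminus\{0\}$ to the pure unit quaternions, with $u(-v)=-u(v)$. Suppose that for each $\gamma\in\Gamma$ there is a linear isometry of $\operatorname{Im}\mathbb H$ taking $u(v)$ to $u(\gamma v)$ for all $v$. Then $V$ can be identified with $\mathbb F_q$ so that, after conjugation by a unit quaternion,*
$$u=b\,\eta\,i+c\,\psi\,j .$$
*Here $b,c$ are real, $\psi$ is a twisted odd character, and $b=0$ unless $q\equiv3\pmod 4$. If $u$ takes only the values $\pm i$, then $q\equiv3\pmod4$ and $u=\pm\eta\, i$.*

*Proof.* Let $Y$ be the real span of the values of $u$. The hypothesis gives an orthogonal representation of $\Gamma$ on $Y$ in which $-1$ acts as $-\mathrm{id}$.

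Case (H3) is impossible, since $Q_8$ has no faithful real representation of degree at most 3. In case (H2), the transitive perfect group $\mathrm{SL}(k,q_0)$ has no quotient $A_5$, so it acts trivially on $Y$. Then $u$ is constant, which is also impossible. So $\Gamma\le\Gamma\mathrm L(1,q)$.

Put $C=\Gamma\cap\mathbb F_q^\times$, and let $e$ be its index in $\mathbb F_q^\times$. Let $\mathbb F_r$ be the fixed field of the image of $\Gamma$ in the Galois group, with $q=r^k$. Then $\Gamma=\langle C,\tau\rangle$ for some map $\tau(v)=\omega v^r$.

By transitivity, $\tau$ permutes the cosets of $C$ in a single cycle. By the Hull–Dobell theorem, (1) holds with $e$ in place of $h$, and $\omega C$ generates $\mathbb F_q^\times/C$. After multiplying $\tau$ by an element of $C$, we may assume that $\omega$ generates $\mathbb F_q^\times$.

Now $\tau^k$ is multiplication by $\omega^{(q-1)/(r-1)}$, which generates $\mathbb F_r^\times$. Hence both of the cyclic groups $C$ and $\langle\tau\rangle$ contain $-1$.

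The group $\Gamma$ is metacyclic, whereas every irreducible finite subgroup of $\mathrm O(3)$ involves $A_4$. So $Y$ is an orthogonal sum of irreducible summands of dimension 1 or 2. Identify one summand with $\mathbb R$ or $\mathbb C$. The component of $u$ in it has constant nonzero length. Divide this component by its value at 1, and call the result $\varphi$.

A cyclic subgroup of $\mathrm O(2)$ containing $-\mathrm{id}$ consists of rotations. Applying this to $C$ and $\langle\tau\rangle$ gives
$$\varphi(\gamma v)=\lambda(\gamma)\varphi(v)$$
for a linear character $\lambda$ of $\Gamma$ with $\lambda(-1)=-1$.

For $g\in C$ we have $\tau g\tau^{-1}=g^r$, so $\lambda(g)^{r-1}=1$. Thus $\varphi$ is constant on the cosets of the $h_0$-th powers, where $h_0=\gcd(e(r-1),q-1)$.

We claim that (1) holds for $h_0$. Every prime divisor of $h_0$ divides $r-1$. Suppose that $4\mid h_0$ and $r\equiv3\pmod4$. Then $k$ is even, so $8\mid q-1$, while $4\nmid e$. So $C$ contains an element $g$ of order 4. But then $\lambda(g)^{r-1}=\lambda(-1)=-1$, a contradiction.

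So $\tau$ cycles the cosets of the $h_0$-th powers, and $\zeta=\lambda(\tau)$ has order $h$ dividing $h_0$. The map $\tau$ also cycles the cosets of the $h$-th powers. Therefore $\varphi$ equals $\zeta^l$ on the whole coset of $\tau^l(1)$ modulo $h$-th powers. Since $\varphi(-1)=-1$, the element $-1$ is not an $h$-th power, so $(q-1)/h$ is odd. Hence $\varphi$ is a twisted odd character.

For a one-dimensional summand, $h=2$. Then $q\equiv3\pmod4$ and $\varphi=\eta$. There is at most one such summand, because the values of $u$ span $Y$. There is also at most one two-dimensional summand.

This gives the stated form up to an element of $\mathrm O(3)$. After changing the sign of $b$ if necessary, that element is a rotation, and hence a conjugation. ∎

### End of the proof of Theorem 1

Let $G=\operatorname{Aut}S=V{:}G_0$ be affine and 2-homogeneous, with $|V|=q=p^m$. Then $\Gamma=\langle G_0,-1\rangle$ is transitive on $V\setminus\{0\}$, and $G_0$ is irreducible. If $S$ is not of type I, we are in one of two situations.

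- **(Q)** $S$ is properly quaternionic.
- **(C)** $S$ is complex, and $G^+=\operatorname{Aut}_{\mathbb C}S$ is not doubly transitive.

In (C), the group $G^+$ has index at most 2 in $G$, so it contains $V$ by irreducibility.

**Characteristic 2.** Here $G_0$ is transitive on the odd number of nonzero vectors. So is every subgroup of index 2, which excludes (C).

In (Q), the lifts of the nonzero translations all have the same square, $I$ or $-I$.

If the square is $I$, then $\pi^{-1}(V)$ is elementary abelian, and $V$ lifts to a subgroup. Take the orbit of $e_0$ under this subgroup as the basis. Then $S_{xy}$ depends only on $x+y$. So $S$ is both symmetric and Hermitian, hence real, a contradiction.

If the square is $-I$, then $\pi^{-1}(V)$ has exponent 4 and only one involution. So it is $Q_8$, and $n=4$. Then $A_4\le G$ has preimage $\mathrm{SL}(2,3)$, with $A=C_6$. By Lemma 6(b), $\alpha$ is injective. So $S$ has type IV.

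**Odd characteristic.** A signature matrix of order 3 is equivalent to a complex circulant, which has type III. So let $q>3$.

We construct lifts $M_v\in\mathcal M(S)$ of the translations, and a lift $\hat g$ of each $g\in G_0$, such that
$$M_{-v}=M_v^{-1},\qquad M_x^{-1}M_y=\kappa(x,y)M_{y-x},\qquad \hat gM_v\hat g^{-1}=M_{gv}. \tag{3}$$
Here $\kappa$ is an alternating bicharacter of $V$.

In (Q), use the unique Sylow $p$-subgroup of $\pi^{-1}(V)$. Then $\kappa=1$.

In (C), we first find a subgroup $Z\le G_0^+$ that is normal in $G_0$, has order prime to $p$, and fixes no nonzero vector. The group $G_0^+$ contains the square of every element of $\Gamma$. So (H2) would make $G^+$ doubly transitive, and is excluded. In case (H3), take $Z=\{\pm1\}$. In case (H1), take the squares of the elements of $\Gamma\cap\mathbb F_q^\times$. This group is nontrivial because $|\Gamma\cap\mathbb F_q^\times|\ge(q-1)/m>2$.

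The complex lifts of the translations form a central extension of $V$ by $\mathrm U(1)$. Since $p$ is odd, its elements of order dividing $p$ form a subgroup $P$. This subgroup maps onto $V$, and the kernel is the group $\mu_p$ of $p$-th roots of unity.

We use Baer's trick. With $[M,N]=MNM^{-1}N^{-1}$, the operation
$$M+N=MN[M,N]^{-1/2}$$
makes $P$ an $\mathbb F_p$-vector space on which all automorphisms of $P$ act linearly. The group $Z$ acts trivially on $\mu_p$ and has no nonzero fixed vector on $V$. By Maschke's theorem, $\mu_p$ has a unique $Z$-invariant complement in $P$. Let $M_v$ be the element of this complement above $v$.

The first two identities in (3) now hold, with $\kappa(x,y)=[M_x,M_y]^{-1/2}$. Choose $\hat g$ as in Lemma 4(b). It normalizes $P$, and $g$ normalizes $Z$, so $\hat g$ preserves the complement. This gives the third identity.

Also $\kappa(gx,gy)=\kappa(x,y)^{\pm1}$. So the radical of $\kappa$ is $G_0$-invariant, and $\kappa$ is trivial or nondegenerate.

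In both situations, rescale the basis so that $e_v=M_ve_0$, and put $f(v)=S_{0v}$. Write $\hat ge_0=e_0z_g$. Then (3) gives
$$S_{xy}=\kappa(x,y)f(y-x),\qquad f(-v)=\overline{f(v)},\qquad f(gv)=z_gf(v)z_g^{-1}.$$
So $a=\operatorname{Re}f(v)$ is constant for $v\neq0$.

Suppose $a=\pm1$. In (Q), the matrix $S$ would be real. In (C), the isometry group of $\kappa$ would preserve $S$. That group is $\mathrm{GL}(V)$ or $\mathrm{Sp}(V)$, so $G^+$ would be doubly transitive. Both are excluded.

So $|a|<1$, and Lemma 7 applies to $u=(f-a)/\sqrt{1-a^2}$. In (Q) it shows that $S$ has type III.

In (C) it gives $q\equiv3\pmod4$ and $u=\pm\eta\,i$. Then $m$ is odd, so $\kappa$ is degenerate and hence trivial. Thus $S$ has type III with $c=0$. This proves Theorem 1. ∎

## 6. Consequences

*Proof of Corollary 2.* (a) For complex $S$, Sections 4 and 5 show that $\operatorname{Aut}_{\mathbb C}S$ is doubly transitive or that $S$ has type III with $c=0$. Only complex rescalings are needed.

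A type III matrix with $|a|<1$ has two eigenvalues exactly when $a=\pm(q+1)^{-1/2}$. The Paley ETF has inner products proportional to $-1\pm i\sqrt q\,\eta(y-x)$. So the two values of $a$ give the Paley ETF and its Naimark complement. The sign of $b$ is changed by the relabelling $x\mapsto-x$.

(b) The spectra give $d\ge(n-1)/2$ in type II, in type III with $|a|<1$, and in type IV with $n\ge7$. In the remaining cases $n\le6$ and $d\ge2$. Complex equiangular lines satisfy $n\le d^2$. ∎

**Proposition 8.** (a) *For nonreal $\chi$, the type II matrix is properly quaternionic. Two nonreal characters $\chi,\chi'$ give equivalent matrices if and only if $\chi'=\chi^{\pm p^k}$ for some $k$.*

(b) *For each $n\in\{7,11\}$, type IV consists of exactly four equivalence classes, all properly quaternionic. Two give $n$ lines in $\mathbb H^{(n-1)/2}$, and the other two give their Naimark complements.*

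*Proof.* A matrix with a row $(0,1,\dots,1)$ is properly quaternionic exactly when its entries do not all commute. Indeed, this normalization is unique up to simultaneous conjugation of the entries.

(a) Normalize the row of the point $\infty$. The remaining entries are $j\chi(x-y)$, and these do not all commute.

The degree is even and at least 6, so Section 5 shows that $\operatorname{Aut}S$ is not affine. By Section 4 its socle is $\mathrm{PSL}(2,q)$, or possibly $A_6$ when $q=5$. For $A_6$, the normal subgroup $N_x$ of $A_5$ would contain an element of order 5. Then $R=1$, contrary to Lemma 6(b).

An equivalence therefore normalizes $\mathrm{PSL}(2,q)$, so its permutation lies in $\mathrm{P\Gamma L}(2,q)$. We may assume that it fixes $\infty$. It then makes the two homomorphisms $\alpha$ conjugate in $\mathrm{Sp}(1)$, up to a field automorphism. Hence $\chi'=\chi^{\pm p^k}$. Conversely, field automorphisms and conjugation by $j$ give these equivalences.

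(b) If $S$ were complex, the simple group $G=\hat G/\{\pm1\}$ would lie in $\operatorname{Aut}_{\mathbb C}S$. But $(d,n)=(3,7)$ and $(5,11)$ do not occur in [IM, Theorem 1.3]. So $S$ is properly quaternionic.

The group $\operatorname{Aut}S$ is nonsolvable of prime degree, hence almost simple. By Section 4 its socle is $G$, which is self-normalizing in $S_n$.

The subgroup $A$ is unique up to automorphisms of $\hat G$. It has two conjugacy classes of embeddings $\alpha$, and each gives two matrices $\pm S$ with different spectra.

An equivalence between two of these four matrices induces an element of $G$, so we may take it to be diagonal. It then intertwines the two representations of $\hat G$ up to a sign character. That character is trivial because $\hat G$ is perfect. So the two embeddings are conjugate, and the four matrices are inequivalent. ∎

## 7. The octonionic plane

Let $\mathcal J=H_3(\mathbb O)$ be the Albert algebra, and let $\mathcal J_0$ be its 26-dimensional trace-zero part. The points of $\mathbb{OP}^2$ are the idempotents of trace 1, and $F_4=\operatorname{Aut}\mathcal J$ is the compact group. We use the following standard facts; see [FK, CW, G].

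- **(F1)** A subgroup of $F_4$ fixes a point if and only if it fixes a nonzero vector in $\mathcal J_0$. Indeed, a nonscalar element has a simple eigenvalue, whose spectral idempotent is a point.

- **(F2)** The stabilizer of a point is $\mathrm{Spin}(9)$. It acts as $\mathrm{SO}(9)$ on the polar line $S^8$, and it splits $\mathcal J_0$ into summands of dimensions $1,9,16$.

- **(F3)** A maximal torus $T$ has as weights on $\mathcal J_0$ the 24 short roots, and zero twice. Its fixed algebra is spanned by three orthogonal points. The Weyl group $W\le\mathrm{GL}(4,\mathbb Z)$ has order 1152. It induces every automorphism of a subgroup of $T$ that is induced by $F_4$.

- **(F4)** On $\mathcal J_0$, involutions have trace $2$ or $-6$, and elements of order 3 have trace $-1$ or $8$.

- **(F5)** There is exactly one conjugacy class of elementary abelian subgroups of order 27 that lie in no torus. The normalizer of such a subgroup is $3^3{:}\mathrm{SL}(3,3)$ [Al, G].

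- **(F6)** There is a subgroup $\mathrm{PSL}(2,17)$ acting on $\mathcal J_0$ with irreducible summands of dimensions 9 and 17 [CW], [Cr, §4.4.4].

### Existence

For $n\le10$, take a regular simplex with $n$ vertices in $S^8$. By (F2), its symmetry group contains $A_n$.

For $n=18$, the Borel subgroup of the group in (F6) fixes a nonzero vector in the 17-dimensional Steinberg module. So it fixes a point. The whole group fixes no point, so the orbit has 18 points and is doubly transitive.

For $n=13,25,27$, we find a subgroup $V{:}H\le F_4$ with these properties:

- $V$ is elementary abelian of order $n$;
- $H$ has order $12$, $24$ or $13$ respectively, and acts freely on $V\setminus\{0\}$;
- $H$ fixes a point.

Such a group is 2-homogeneous on the cosets of $H$, so $H$ is maximal in it. It has trivial centre, and each of its faithful representations has degree at least $|H|>9$. By (F2) it fixes no point. The orbit of a point fixed by $H$ is then the required set.

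**$n=27$.** Take $V$ as in (F5), and take $H\le\mathrm{SL}(3,3)$ of order 13. The cyclic group $H$ lies in a torus, so it fixes a point.

For the other two cases, write $T=(\Lambda\otimes\mathbb R)/\Lambda$, where $\Lambda$ is the coroot lattice.

**$n=13$.** A Coxeter element of $W$ has order 12 and characteristic polynomial $x^4-x^2+1$. This polynomial has value 1 at $x=1$, so the element fixes only the identity of $T$. Any lift to $N(T)$ therefore generates a group $H$ of order 12. The polynomial splits modulo 13, with roots of order 12. Take for $V$ an eigenline in the 13-torsion of $T$.

**$n=25$.** Identify $\Lambda$, up to scale, with the Hurwitz quaternions. The unit group $H\cong\mathrm{SL}(2,3)$ embeds in $W=\operatorname{Aut}\Lambda$ by left multiplication. Since $H$ has periodic cohomology of period 4,
$$H^2(H,T)\cong H^3(H,\Lambda)\cong\hat H^{-1}(H,\Lambda)=0.$$
The last equality holds because $1-g$ is a unit when $g$ has order 6. So $H$ lifts to $N(T)$.

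Take for $V$ a minimal left ideal of the 5-torsion $\Lambda/5\Lambda\cong M_2(\mathbb F_5)$. The action on $V\setminus\{0\}$ is free, because $1-g$ has norm between 1 and 4 for $g\ne1$.

For both $n=13$ and $n=25$, the group $H$ acts freely on the short roots. So $\mathcal J_0\otimes\mathbb C$ contains its regular representation, and $H$ fixes a point by (F1).

### No other sizes occur

Let $X$ be 2-homogeneous with $n\ge11$ points, and let $G$ be its stabilizer in $F_4$. The idempotents in $X$ have Gram matrix $(1-t)I+tJ$ with $0<t<1$. So they are linearly independent, and $n\le27$.

They generate a Euclidean Jordan algebra $\mathcal A$. It is simple, because they are primitive and pairwise nonorthogonal. The primitive idempotents of $\mathcal A$ form a connected set, so all of them have trace 1.

If $\mathcal A$ had rank at most 2, it would lie in a copy of $H_2(\mathbb O)$, which has dimension 10. So $\mathcal A\cong H_3(\mathbb K)$ for some $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$.

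For $\mathbb K\ne\mathbb O$, every automorphism of $H_3(\mathbb K)$ is induced by $\mathrm{Sp}(3)$. Corollary 2(b) would then give $n\le9$. Hence $\mathcal A=\mathcal J$.

So $G$ acts faithfully on $X$, and $\mathcal J_0$ contains the deleted permutation module, of dimension $n-1$.

Suppose $n\notin\{13,18,25,27\}$. By the lists in [K1, K2], $G$ contains one of the following groups, each of which we exclude.

1. *A Frobenius group $11{:}5$, $17{:}16$, $19{:}9$ or $23{:}11$.* This covers $A_n$, all groups of degree $11,12,19,20,22,23,24$, and the affine group of degree 17. By (F3), $W$ would have an element of order $5$, $16$, $9$ or $11$. It has none.

2. *A group $2^4$ whose involutions are conjugate in $G$.* This covers the affine groups of degree 16, $\mathrm{PSL}(2,16)$ and $\mathrm{PSL}(3,4)$. By (F4), its fixed space in $\mathcal J_0$ would have dimension $(26+30)/16$ or $(26-90)/16$. Neither is a nonnegative integer.

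3. *$A_7$ in degree 15.* An involution has trace 2 on the deleted permutation module. The real 12-dimensional complement has constituents of degrees 1 and 6 only, on which the traces are 1 and 2. The total trace is at least 6, contrary to (F4).

4. *$\mathrm{PSL}(2,13)$ in degree 14.* On elements of orders $(2,3)$, the characters of degrees $1,7,12,13$ take the values $(1,1)$, $(-1,1)$, $(0,0)$, $(1,1)$. The 13-dimensional complement decomposes as $13$, $12+1$, $7+6\cdot1$ or $13\cdot1$. The traces on $\mathcal J_0$ are then $(2,2)$, $(2,2)$, $(6,8)$ or $(14,14)$. Each contradicts (F4).

5. *$\mathrm{PSL}(2,25)$ in degree 26.* Here $\mathcal J_0$ decomposes as $25+1$. An element of order 3 has trace 2, contrary to (F4).

### Tightness

By 2-homogeneity, the deleted permutation module is irreducible over $\mathbb R$. For $n\ge18$ its dimension exceeds 16, so $G$ fixes no point by (F2).

For $n=13$, the group $G$ has trivial centre and contains $13{:}12$ or $\mathrm{PSL}(3,3)$. Neither embeds in $\mathrm{SO}(9)$, so again $G$ fixes no point.

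By (F1), the $G$-invariant sum of the idempotents in $X$ is a scalar. So $X$ is a tight simplex.

### Uniqueness for $n=27$

The group $A_{27}$ is excluded as in item 1, so $G=V{:}G_0$ is affine. The stabilizer $G_0$ contains a subgroup $H$ of order 13. Since $13\nmid|W|$, the group $V$ lies in no torus. By (F5) and Sylow's theorem, the pair $(V,H)$ is unique up to conjugacy.

All nonidentity elements of $V$ have the same trace $t\in\{-1,8\}$ on $\mathcal J_0$. Since $(26+26t)/27$ is an integer, $t=-1$. So $\mathcal J_0\otimes\mathbb C$ is the sum of the 26 nontrivial characters of $V$, which $H$ permutes freely.

Thus the nonidentity elements of $H$ have trace 0, and $\dim\mathcal J_0^H=2$. By (F3), applied to a maximal torus containing $H$, the group $H$ fixes exactly three points.

Let $H\langle y\rangle\le F_4$ be any Frobenius group of order 39 containing $H$. Its fixed space in $\mathcal J_0$ has dimension $(26+26\operatorname{tr}y)/39$, which is 0 or 6 by (F4). This dimension is at most 2, so it is 0. Hence $y$ permutes the three points cyclically.

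Such an element $y$ exists in the normalizer of $V$. So the $VH$-orbits of the three points are isometric, and $X$ is one of them.

Finally, every subgroup of $\mathrm{SL}(3,3)$ properly containing a group of order 13 contains $13{:}3$. We have just shown that $13{:}3$ fixes no point. Hence $G_0=H$. This proves Theorem 3. ∎

For $n<27$, Theorem 3 determines which sizes occur in $\mathbb{OP}^2$; it does not list the isometry classes.
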